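\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\db}{\overline\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\I}{\mathcal I}

\title[Optimal loss of vanishing order for $\db$]{The optimal loss of
vanishing order for $\db$ on a complex space with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cauchy-Riemann equation, Singularity, \L ojasiewicz exponent}

\begin{document}
\begin{abstract}
We determine, up to a bounded additive error, the order of vanishing that
guarantees a global $L^2$ solution of $\db u=f$, vanishing to a prescribed
order, on the Stein open subsets of a singular space. The limiting ratio of
the two orders is an asymptotic \L ojasiewicz exponent, which can be
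irrational.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X$ is a reduced Stein space of pure dimension $n$,
$A\supset X_{\rm sing}$ is a nowhere dense analytic subset, and $K\subset X$
is a compact set meeting $A$. Fix open sets
$K\subset X_1\Subset X_0\Subset X$, with $X_0$ embedded as a closed
subvariety of a polydisc in $\C^m$ of diameter at most $1/2$. Norms of forms,
the volume element $dV$ and the distance $d$ to $A$ refer to this embedding.
For an open set $\Omega\subset X_1$ write
\[
\Omega^*=\Omega\setminus A,\qquad
\|u\|_{N,\Omega}^2=\int_{\Omega^*}|u|^2d^{-N}\,dV .
\]

Forn\ae ss, \O vrelid and Vassiliadou \cite{FOV} proved that, for $\Omega$
Stein and $N_0\ge0$, there is an $N$ such that each $\db$-closed $(p,q)$-form
$f$, $q>0$, with $\|f\|_{N,\Omega}<\infty$ equals $\db u$ with
$\|u\|_{N_0,\Omega'}\le C\|f\|_{N,\Omega}$ on a given $\Omega'\Subset\Omega$.
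We shall obtain the estimate on all of $\Omega$, and find the best $N$ for it
up to an additive constant.

For $a\in A\cap X_1$ let $\theta_a$ be the infimum of the numbers $t$ for
which there are an integer $k\ge1$ and a finite tuple $g$ of holomorphic
germs at $a$ with
\[
C^{-1}d^{\,tk}\le |g|\le C\,d^{\,k}\quad\text{near }a.
\]
By \L ojasiewicz's inequality $1\le\theta_a<\infty$. Clearly $\theta_a$ is
upper semicontinuous in $a$. Put $\theta=\max_{a\in A\cap K}\theta_a$. In the
next three statements, $c$ is a constant that depends only on the data fixed
in the first paragraph.

\begin{theorem}\label{upper}
Let $N_0\ge0$ and $N\ge\theta N_0+c$. There are a neighborhood $U$ of $K$ and
a constant $C$ with the following property. If $\Omega\subset U$ is a Stein
open set, $\varphi$ is plurisubharmonic on $\Omega^*$, and $f$ is a
$\db$-closed $(p,q)$-form on $\Omega^*$, $q>0$, then $\db u=f$ has a solution
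with
\[
\int_{\Omega^*}|u|^2d^{-N_0}e^{-\varphi}dV\le
C\int_{\Omega^*}|f|^2d^{-N}e^{-\varphi}dV,
\]
provided the right side is finite.
\end{theorem}

The setting of \cite{FOV} is $K=\overline\Omega$, $\varphi=0$. Our main
result is that $\theta$ is optimal for every pair $(X,A)$. This remains so
without the weights $\varphi$ and without any uniformity in $\Omega$.

\begin{theorem}\label{lower}
Let $n\ge2$, $a\in A\cap K$, $0\le p\le n$ and $0\le N<\theta_aN_0-c$. Every
neighborhood of $a$ contains a Stein open set $\Omega$ carrying a
$\db$-closed $(p,1)$-form $f$ with $\|f\|_{N,\Omega}<\infty$, such that
$\|u\|_{N_0,\Omega}=\infty$ for every solution of $\db u=f$ on $\Omega^*$.
\end{theorem}

The set $\Omega$ may have infinitely many components. For connected Stein
domains, the conclusion is that no constant $C$ serves for all of them.

\begin{corollary}
Let $n\ge2$. Let $N^*(N_0)$ be the infimum of the $N\ge0$ such that, on all
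Stein open subsets $\Omega$ of some neighborhood of $K$, every $\db$-closed
$(p,q)$-form, $q>0$, with finite norm $\|\cdot\|_{N,\Omega}$ is $\db$ of a
form with finite norm $\|\cdot\|_{N_0,\Omega}$. Then
\[
|N^*(N_0)-\theta N_0|\le c\qquad\text{for all }N_0\ge0 .
\]
\end{corollary}

If $A$ is finite or smooth, then $\theta=1$, however singular $X$ may be. If
$A\subset\C^n$ is the cone over a finite set, then $\theta_0$ is an inverse
Seshadri constant, and it is optimal for the semiglobal problem of \cite{FOV}
as well. For $r\ge10$ very general lines through $0\in\C^3$ we get
$\theta_0=\sqrt r$, whereas the multiplicity is $r$.

The theorem of \cite{FOV} was extended to non-Stein domains by \O vrelid and
Vassiliadou \cite{OV2}. Andersson and Samuelsson \cite{AS} gave an $L^p$
version for $(0,q)$-forms by integral formulas. These statements are
semiglobal and leave $N$ unspecified. Global weighted estimates appear in
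\cite{FOV} when $A\cap\overline\Omega$ is finite and misses $b\Omega$, and in
\cite{OV1} for affine varieties, where linear projections are used much as
they are here. For $(n,q)$-forms with plurisubharmonic weights they go back
to Demailly \cite{D1}; see also \cite{W}. The converses to H\"ormander's
theorem in \cite{HI,DNW} assume an estimate for a whole class of auxiliary
weights, and then choose weights approximating a logarithmic pole. In
Theorem \ref{lower} no such weight is available.

The proofs run as follows. Let $\I_k\subset\Oc_{X_0}$ be the sheaf of germs
that are $O(d^k)$. We shall see that it is coherent. Write $|\I_k|$ for the
norm of a finite tuple of global sections generating it over
$\overline X_1$. Theorem \ref{upper} follows from Demailly's estimate, with
weights built from the $|\I_k|$.

For Theorem \ref{lower} we assume solvability and bound $|\I_k|(x)$ from
below. We solve $\db$ on sets $\{|s_0|<2|s_1|\}$ defined by random pencils of
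holomorphic functions, and feed the resulting functions into the next pencil.
This recycling is in the spirit of Siu's induction \cite{S}. Each step has a
finite dimensional obstruction, whose cost is made negligible by treating a
much larger space of jets at once. The outcome is a function that is small on
a thin tube around $A$ but not too small at $x$. The next proposition turns
this into a bound for $|\I_k|(x)$. Here and below
$U_t=\{z\in X_0:|z-a|<t\}$, where $a\in A\cap K$ and $t$ is small.

\begin{proposition}\label{tube}
Let $w\in\Oc(X_0)$ vanish on $A$ and have nowhere dense zero set. There is
$b\ge1$ such that for all $a$, small $r$ and $k\ge1$ the following holds with
some $C=C(a,r,k)$. If $0<\epsilon<1$, $g\in\Oc(U_{2r})$, $|g|\le1$, and
$|g|\le\epsilon^k$ on $\{d\le\epsilon,\ |w|\ge\epsilon^b\}$, then
\[
\epsilon\,|g(x)|\le C\,|\I_k|(x)\qquad
\text{for all $x\in U_r$ with $|w(x)|\ge\epsilon$.}
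\]
\end{proposition}

Section 2 proves this proposition, and Section 3 sets up coordinates on
$X\setminus A$. The two theorems are proved in Sections 4 and 5. Section 6
treats the semiglobal problem. Section 7 records some extensions and what is
left open.

\section{Proof of Proposition \ref{tube}}

Write $A$ for $A\cap X_0$, and $(z,z')$ for points of $X_0\times A$. By
resolution of singularities \cite{BM} there is a proper modification
$Y\to X_0\times A$, with $Y$ smooth, on which $w(z)$ and the ideal
$\mathcal J$ generated by the $z_i-z_i'$ become locally monomial. Let
$\tau:Y\to X_0$ be the map given by $z$. It is proper on the zero set $D$ of
$\mathcal J$.

A germ $g$ at $a\in A$ is $O(d^k)$ if and only if $|g(z)|\le C|z-z'|^k$ near
$(a,a)$. Hence $\I_k$ is the kernel of
\begin{equation}\label{ker}
\Oc_{X_0}\longrightarrow\tau_*(\Oc_Y/\mathcal J^k).
\end{equation}
The target is coherent by Grauert's direct image theorem \cite{G}, so $\I_k$
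is coherent. Cartan's Theorem B and the open mapping theorem now give, for
$t'<t$,
\begin{equation}\label{div}
|g|\le C\,\big(\sup\nolimits_{U_t}|g|\big)\,|\I_k|\quad\text{on }U_{t'},
\qquad g\in\I_k(U_t).
\end{equation}

Around a point of $D\cap\tau^{-1}(U_{2r})$ take a closed unit coordinate
polydisc in $\tau^{-1}(U_{2r})$ on which $\mathcal J=(t^\alpha)$ and
$w\circ\tau$ is a unit times $t^\gamma$. Only finitely many components of $D$
meet $\tau^{-1}(\overline X_1)$. So we can fix $b\ge1$, independent of
$a,r,k$, with $b>\gamma_l/\alpha_l$ whenever $\alpha_l>0$.

Let $(\epsilon,g)$ be as in the proposition, let $1\le i\le k$, and expand
$g\circ\tau=\sum g_\nu t^\nu$. If $t^\nu\notin\mathcal J^i$, then
$\nu_l<i\alpha_l$ for some $l$. Consider the torus on which
$|t_l|=(\epsilon/C_1)^{1/\alpha_l}$ and the other coordinates have modulus
$1$. For a suitable $C_1$ and small $\epsilon$, we have
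$d\circ\tau\le\epsilon$ and $|w\circ\tau|\ge\epsilon^b$ there. Cauchy's
inequality gives $|g_\nu|\le C\epsilon^{k-i}$, with $C$ independent of
$\nu,\epsilon,g$. When $\epsilon$ is not small, this follows from $|g|\le1$.
Thus the classes of $\epsilon^{i-k}g\circ\tau$, for all such pairs
$(\epsilon,g)$, form a bounded set in the Fr\'echet space
\[
\Gamma(\tau^{-1}U_{2r},\Oc_Y/\mathcal J^i)
=\Gamma(U_{2r},\tau_*(\Oc_Y/\mathcal J^i)).
\]
The two canonical topologies agree, since the identity from right to left is
continuous.

By Theorem B, the image of $\Oc(U_{2r})$ in this space is the space of
sections of the image sheaf in \eqref{ker}, with $i$ in place of $k$. It is
therefore closed. The open mapping theorem yields $g_i\in\Oc(U_{2r})$ with
\[
g-g_i\in\I_i(U_{2r}),\qquad |g_i|\le C\epsilon^{k-i}\ \text{ on }U_{3r/2}.
\]
Put $g_0=0$, $g_{k+1}=g$ and $\I_0=\Oc$. Applying \eqref{div} to the sections
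$g_{i+1}-g_i$ of $\I_i$, we get
\[
|g|\le C\sum_{i=0}^k\epsilon^{k-i-1}|\I_i|\quad\text{on }U_r .
\]
Finally $w^{k-i}\I_i\subset\I_k$, so $\epsilon^{k-i}|\I_i|\le C|\I_k|$
wherever $|w|\ge\epsilon$. \qed

\section{Pointwise estimates for linear projections}

\begin{lemma}\label{charts}
There are $\beta\ge2$ and finitely many pairs $(\zeta,w)$, where
$\zeta:\C^m\to\C^n$ is linear of norm at most $1$ and $w\in\Oc(X_0)$ vanishes
on $A$ and has nowhere dense zero set, such that on $X_1$:
\begin{itemize}
\item[(i)] $|w|\le d$ and $|w(y)-w(y')|\le|y-y'|$;
\item[(ii)] $|w(y)|\,|\xi|\le|\zeta(\xi)|\le|\xi|$ for $y\notin A$ and
$\xi\in T_yX$;
\item[(iii)] at every point, one of the pairs has $|w|\ge d^\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $x\in X_0\setminus A$, take a closed discrete subset $E$ of $X_0$ that
contains $x$, misses $A$ and meets every irreducible component. A generic
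$\zeta$ is locally biholomorphic on $X_0$ at all points of $E$. The support
$\Sigma$ of the coherent sheaf $\Omega^1_{X_0}/\sum\Oc\,d\zeta_j$ then misses
$E$. Choose $w$ equal to $0$ on $A\cup\Sigma$ and to $1$ on $E$. By the
Nullstellensatz a power of $w$ annihilates this sheaf near $\overline X_1$.
A small multiple of that power satisfies (i) and (ii). Finitely many such
functions have common zero set $A$ near $\overline X_1$. Since $d\le1/2$,
\L ojasiewicz's inequality gives (iii).
\end{proof}

Fix one pair and put $M_t=U_t\setminus\{w=0\}$. This is a Stein manifold,
spread over $\C^n$ by $\zeta$. Let $|\cdot|_\zeta$ and $d\lambda$ be the flat
norm and measure pulled back by $\zeta$. For a form $f$ of degree $l$, (ii)
gives
\begin{equation}\label{compare}
|f|\le|f|_\zeta\le|w|^{-l}|f|,\qquad d\lambda\le dV\le|w|^{-2n}d\lambda .
\end{equation}
In particular $\lambda(M_t)<\infty$. All $L^1$ and $L^2$ norms below refer to
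$d\lambda$.

Let $y\in M_t$ and $\rho\le|w(y)|^2/4$. By (i) and (ii), a segment of length
less than $\rho$ starting at $\zeta(y)$ lifts to a path from $y$ of length
less than $2\rho/|w(y)|$. So $\zeta$ maps a neighborhood $B(y,\rho)$ of $y$
biholomorphically onto a ball of radius $\rho$. This neighborhood lies within
distance $2\rho/|w(y)|$ of $y$. On it, $d$ and $|w|$ stay within a factor $2$
of their values at $y$. The mean value inequality on $B(y,s|w(y)|^2/4)$
gives, for $0<s<t$,
\begin{equation}\label{mean}
|w^{4n}g|\le Cs^{-2n}\|g\|_{L^1(M_t)}\quad\text{on }M_{t-s},
\qquad g\in\Oc(M_t).
\end{equation}

Since $w$ vanishes on $X_{\rm sing}$, a fixed power $w^e$ is a universal
denominator on $X_1$. Thus $w^eg$ extends holomorphically to $U_t$ whenever
$g\in\Oc(M_t)$ is bounded.

\section{Proof of Theorem \ref{upper}}

Let $T$ be the tangent bundle of $X_1\setminus A$ and $E=\Lambda^{n-p}T$.
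Contraction identifies $(p,q)$-forms isometrically with $E$-valued
$(n,q)$-forms. We first construct a Nakano semipositive metric $h$ on $E$
with
\begin{equation}\label{metric}
C^{-1}|\cdot|^2\le|\cdot|_h^2\le Cd^{-c_0}|\cdot|^2 .
\end{equation}
Metrics with such polynomial poles are used in another setting in \cite{P}.

By Lemma \ref{charts}(ii), the vector fields $w\,\partial/\partial\zeta_j$,
for all our pairs, have length at most $1$. They therefore extend
holomorphically to $X_1\setminus A$, and they present $T$ as a quotient of a
trivial bundle. By (iii), the quotient norm lies between $C^{-1}|\cdot|$ and
$d^{-\beta}|\cdot|$. The induced metric $h_1$ on $E$ is again a quotient of a
flat metric, so it is Griffiths semipositive. By the Demailly--Skoda theorem
\cite{DS}, $h_1\otimes\det h_1$ is Nakano semipositive on $E\otimes\det E$.
Now $(\det E)^{-1}$ is a nonnegative power of $\Lambda^nT^*$, whose Euclidean
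metric is a quotient of the flat metric on $\Lambda^n(\C^m)^*$ and hence
semipositive. The product of these metrics is the required $h$.

Let $t>\theta$. By compactness there is a finite set of integers $k$ such
that the plurisubharmonic function $\psi=\max_k k^{-1}\log|\I_k|$ satisfies
\begin{equation}\label{sandwich}
t\log d-C\le\psi\le\log d+C
\end{equation}
on a neighborhood $U\subset X_1$ of $K$. Put $\Phi=N_0\psi+\varphi+|z|^2$.
For any one of our functions $w$, the manifold $\Omega\setminus\{w=0\}$ is
Stein. On it $(E,h)$ is Nakano semipositive and $i\partial\db\Phi$ dominates
the K\"ahler form. The H\"ormander--Demailly theorem \cite{D1} gives a
solution of $\db u=f$ there with
\[
\int|u|_h^2e^{-\Phi}dV\le C_n\int|f|_h^2e^{-\Phi}dV .
\]
By \eqref{metric} and \eqref{sandwich}, this is the desired estimate with
$N=tN_0+c_0$. As $u$ and $f$ are locally square integrable on $\Omega^*$, the
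equation extends across $\{w=0\}\cap\Omega^*$ \cite[Lemme 6.9]{D1}. Since
$t>\theta$ was arbitrary, every $N>\theta N_0+c_0$ works. \qed

\section{Proof of Theorem \ref{lower}}

We use two known estimates.

\begin{lemma}\label{tools}
Let $G\subset M_t$ be a Stein open set.

{\rm(a)} Let $\phi\le-1$ be smooth and strictly plurisubharmonic on $G$, and
let $F$ be a smooth $\db$-closed $(0,1)$-form. If the right side below is
finite, then $\db v=F$ has a solution with
\[
\int_G|v|^2\phi^{-2}d\lambda\le C_n\int_G|F|^2_{i\partial\db\phi}\,d\lambda .
\]

{\rm(b)} If $\psi$ is plurisubharmonic on $G$ and $\psi(x)>-\infty$, there is
$g\in\Oc(G)$ with $g(x)=e^{\psi(x)}$ and
$\int_G|g|^2e^{-2\psi}d\lambda\le C_n$.
\end{lemma}

\begin{proof}
Part (b) is the Ohsawa--Takegoshi theorem \cite{OT,D2}, applied to the fibre
of $\zeta$ through $x$. We take $g=0$ on the components not containing $x$.

For (a) we use \cite[Proposition 3.1]{D2}. It says that if $a_1,a_2>0$ are
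smooth and bounded and
$\Theta=-i\partial\db a_1-ia_2^{-1}\partial a_1\wedge\db a_1>0$, then there
is a solution with $\int|v|^2/(a_1+a_2)\le2\int|F|^2_\Theta$. Take
$a_1=-\phi+\log(-\phi)$ and $a_2=(1-\phi)^2$. Then
$\Theta=(1-1/\phi)\,i\partial\db\phi$ and $a_1+a_2\le6\phi^2$. Apply this on
a Stein exhaustion of $G$ and pass to a weak limit.
\end{proof}

Fix $a,p$ and $N,N_0\ge0$, and suppose that the conclusion of Theorem
\ref{lower} fails. Thus the equation for $(p,1)$-forms is solvable, with
exponents $N,N_0$, on all Stein open subsets of some neighborhood of $a$. We
must show that $N\ge\theta_aN_0-c$. Fix a pair $(\zeta,w)$.

\begin{lemma}\label{uniform}
There are $0<r\le1/8$ and $C$ such that, on every Stein open set
$\Omega\subset M_{4r}$, each $\db$-closed $(0,1)$-form $f$ for which the
right side is finite equals $\db u$ with
\begin{equation}\label{hyp}
\int_\Omega|u|^2d^{-N_0}d\lambda\le
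C\int_\Omega|f|_\zeta^2\,d^{-N}|w|^{-4n}d\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Let $C(\Omega)$ be the best constant in
$\|u\|_{N_0,\Omega}\le C\|f\|_{N,\Omega}$ for $(p,1)$-forms $f$. By the open
mapping theorem it is finite for all Stein $\Omega$ near $a$. By weak
compactness, $C(\Omega)\le\sup C(\Omega_j)$ if $\Omega_j$ increases to
$\Omega$.

Suppose that $C(\cdot)$ were unbounded on the Stein subsets of every $M_t$.
We could then choose Stein sets $\Omega_j\Subset M_{t_j}$ with
$C(\Omega_j)\ge j$ and $t_{j+1}<\operatorname{dist}(a,\Omega_j)$. They are
disjoint, so their union is Stein and has infinite constant. This is a
contradiction, so $C(\cdot)$ is bounded on the Stein subsets of some
$M_{4r}$. Apply this to
$w^{-p}d\zeta_1\wedge\dots\wedge d\zeta_p\wedge f$. Take the coefficient of
$d\zeta_1\wedge\dots\wedge d\zeta_p$ in the solution, multiply it by
$(-w)^p$, and use \eqref{compare}.
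\end{proof}

Choose $b$ so that Proposition \ref{tube} holds for all our functions $w$.
Consider a point $x\in M_r$, put
\[
\delta=d(x),\qquad\epsilon=\delta^\beta,\qquad
Q=\delta^{-N/2},\qquad R=\epsilon^{-N_0/2},
\]
and assume that $|w(x)|\ge\epsilon$.

\medskip\noindent{\bf Convention.} The letter $P$ stands for a power
$\delta^{-c'}$, $c'\ge0$. The exponent may change from one occurrence to the
next, but it depends only on $n,m,\beta,b,e$, and in particular not on $N$ or
$N_0$. We take $\delta$ below a threshold that may depend on all the fixed
data, including $N$, $N_0$, $r$ and the constant in \eqref{hyp}. Constants
independent of $x$ are thereby absorbed in $P$.

\begin{proposition}\label{peak}
There is $g\in\Oc(U_{2r})$ with $|g|\le1$, $|g(x)|\ge(PQ)^{-1}$, and
$|g|\le R^{-1}$ on
$L=\{y\in M_{2r}:d(y)\le\epsilon,\ |w(y)|\ge\epsilon^b\}$.
\end{proposition}

Let us first see that this gives the theorem. If $N_0<2$ there is nothing to
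prove, provided $c\ge2\theta$. Otherwise let $k=\lfloor N_0/2\rfloor$, so
that $R^{-1}\le\epsilon^k$. By Lemma \ref{charts}(iii), Propositions
\ref{peak} and \ref{tube} apply to every $x\notin A$ near $a$, with a
suitable pair $(\zeta,w)$. They give $|\I_k|\ge d^{N/2+c_1}$ near $a$, with
$c_1$ independent of $a,N,N_0$. Hence $k\theta_a\le N/2+c_1$, and
\[
N\ge\theta_aN_0-2\theta-2c_1 .
\]

We turn to Proposition \ref{peak}. Put $\rho=\epsilon^{2b+1}$. For
$y\in L\cup\{x\}$ the ball $B(y,10\rho)$ is defined and lies in $M_{5r/2}$.
Choose a maximal set $y_1,\dots,y_\nu\in L$ for which the balls
$B(y_i,\rho/2)$ are disjoint, and put $L_t=\bigcup_iB(y_i,t\rho)$. Then
$L\subset L_1$, and comparison of volumes gives $\nu\le P$. Define
\[
\mu=\lceil1/\delta\rceil,\qquad\kappa=(\nu+1)\mu^n,\qquad
\sigma=\kappa\mu,\qquad J=\binom{\sigma+n-1}{n-1}.
\]
All four numbers are at most $P$. Since $n\ge2$ we have $J>\sigma$. For small
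$\delta$ we therefore have
\begin{equation}\label{small}
R\le2^\mu,\qquad R^{\kappa/J}\le2 .
\end{equation}

For $0\le j\le\sigma$ put $G_j=M_{(4-j/\sigma)r}$ and $L^j=L_{4-j/\sigma}$.
Call $h\in\Oc(G_j)^J$ \emph{$j$-admissible} if its components vanish to order
at least $\sigma$ at $x$ and
\[
|h|\le1\ \text{ on }G_j,\qquad|h|\le R^{-j}\ \text{ on }L^j .
\]
The Taylor coefficients of degree $\sigma$ of $h$ at $x$, in the coordinates
$\zeta$, form a $J\times J$ matrix. Let $\Delta(h)$ be the modulus of its
determinant.

\begin{lemma}\label{step}
If $j<\sigma$ and $h$ is $j$-admissible, there is a $(j+1)$-admissible $h'$
with
\[
\Delta(h')\ge(PQ)^{-J}R^{-\kappa}\Delta(h).
\]
Neither $P$ nor the threshold for $\delta$ depends on $j$ or $h$.
\end{lemma}

\begin{proof}
\emph{Step 1: a random pencil.} Let $\tilde h$ be the tuple formed by the
$m(J+1)$ functions $(z_i-x_i)^{2n}h_k$ and
$R^{-\sigma}(z_i-x_i)^{\sigma+2n}$. It vanishes only at $x$, and there to
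order at least $\sigma+2n$. Moreover
\[
R^{-\sigma}(|z-x|/m)^{\sigma+2n}\le|\tilde h|\le|h|+R^{-\sigma}.
\]
By Lelong's monotonicity theorem, the part of $X_1$ within distance $t$ of
$x$ has volume at most $Ct^{2n}$. It follows that
$\int_{G_j}\log^2|\tilde h|\,d\lambda\le P$.

Let $s_0,s_1$ be linear combinations of the components of $\tilde h$ with
independent standard complex Gaussian coefficients, and let $s=(s_0,s_1)$.
At each point other than $x$, the variable $|s|^2/|\tilde h|^2$ has density
$t\exp(-t)$ on $(0,\infty)$. Its reciprocal and the square of its logarithm
thus have finite expectations, which are absolute constants. By Fubini's
theorem and Markov's inequality, with positive probability
\begin{equation}\label{pencil}
|s|\le P|\tilde h|\ \text{ on }G_j,\qquad
\int_{G_j}\frac{|\tilde h|^2}{|s|^2}\,d\lambda\le P,\qquad
\int_{G_j}\log^2|s|\,d\lambda\le P .
\end{equation}
Almost surely $s_0$ vanishes identically on no component of $G_j$, and $s_1$
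on no component of $G_j$ or of $\{s_0=0\}$. Then $S=\{s=0\}$ has codimension
$2$. Fix $s$ with all these properties. Note that
\begin{equation}\label{sbound}
|s|\le P\ \text{ on }G_j,\qquad|s|\le PR^{-j}\ \text{ on }L^j .
\end{equation}

\emph{Step 2: use of the hypothesis.} The set
$\Omega=\{y\in G_j:|s_0|<2|s_1|\}$ is Stein. Take a smooth function
$0\le\chi\le1$ with compact support in $B(x,\rho)$, equal to $1$ on
$B(x,\rho/2)$, and with $|\db\chi|_\zeta\le P$. It vanishes on $L_{10}$,
because $d\le2\epsilon<\delta/2$ there.

For $\xi\in\C^J$ put $g_\xi=\sum\xi_kh_k$. On the support of $\db\chi$ we
have $|h|\le P|\tilde h|$. So \eqref{pencil} gives
\begin{equation}\label{data}
\int_{G_j}|g_\xi|^2|\db\chi|_\zeta^2\,|s|^{-2}d\lambda\le P|\xi|^2 .
\end{equation}
On $\Omega$ we have $|s|^2\le5|s_1|^2$. Let $u$ be the solution of
$\db u=g_\xi\,\db\chi/s_1$ on $\Omega$ that minimizes the left side of
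\eqref{hyp}. It is smooth and linear in $\xi$. Extend it by zero to $G_j$.
By \eqref{hyp} and \eqref{data},
\begin{equation}\label{u}
\|u\|_{L^2(G_j)}\le PQ|\xi|,\qquad\|u\|_{L^2(L_{10})}\le PQR^{-1}|\xi| .
\end{equation}

\emph{Step 3: passage from $\Omega$ to $G_j$.} Fix a smooth function
$0\le\eta_0\le1$ on $\C$, equal to $1$ for $|t|\le1$ and with compact support
in $|t|<2$. On $G_j\setminus S$ put $\eta=\eta_0(s_0/s_1)$ and
\[
F=\frac{\db(\chi g_\xi-\eta s_1u)}{s_0}
 =\frac{(1-\eta)g_\xi\,\db\chi-s_1u\,\db\eta}{s_0}.
\]
The numerator vanishes where $|s_0|<|s_1|$, so $F$ is smooth and closed on
$G_j\setminus S$. Let $\phi=\log|s|^2+|\zeta-\zeta(x)|^2-C_2$, with
$0\le C_2\le P$ chosen so that $\phi\le-1$. Its Levi form dominates both the
flat metric and the pullback of the Fubini--Study form by $s_0/s_1$. Hence
$|\db\eta|_{i\partial\db\phi}\le C$, and
\[
|F|_{i\partial\db\phi}\le C|g_\xi|\,|\db\chi|_\zeta/|s|+C|u| .
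\]

Apply Lemma \ref{tools}(a) on $G_j\setminus\{s_0=0\}$ and on each
$B(y_i,10\rho)\setminus\{s_0=0\}$. Call the minimal solutions $v$ and $v_i$;
they are linear in $\xi$. By \eqref{pencil} we have
$\|\phi\|_{L^2(G_j)}\le P$. So \eqref{data}, \eqref{u} and the
Cauchy--Schwarz inequality give
\begin{equation}\label{v}
\|v\|_{L^1(G_j)}\le PQ|\xi|,\qquad
\|v_i\|_{L^1(B(y_i,10\rho))}\le PQR^{-1}|\xi| .
\end{equation}
The functions $v-v_i$ and
\[
g_\xi^*=\chi g_\xi-\eta s_1u-s_0v
\]
are holomorphic off $\{s_0=0\}$ and locally square integrable off $S$. They
extend holomorphically, first across $\{s_0=0\}\setminus S$ and then across
$S$, which has codimension $2$. We have
\begin{equation}\label{error}
|g_\xi^*-\chi g_\xi|\le|s|\,(|u|+|v|).
\end{equation}
Thus $|g^*_\xi-g_\xi|\,|\zeta-\zeta(x)|^{-\sigma-2n}$ is integrable near $x$.
This forces $g^*_\xi-g_\xi$ to vanish to order at least $\sigma+1$ at $x$.

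\emph{Step 4: the finite dimensional obstruction.} Let $V\subset\C^J$ be the
space of those $\xi$ for which each $v-v_i$ vanishes to order at least $\mu$
at $y_i$. Its codimension is at most $\nu\mu^n\le\kappa$. By \eqref{v} and
the mean value inequality, $|v-v_i|\le PQ|\xi|$ on $B(y_i,8\rho)$. For
$\xi\in V$ the Schwarz lemma improves this on $B(y_i,4\rho)$ by the factor
$2^{-\mu}\le R^{-1}$. Therefore
\[
\|v\|_{L^1(L_4)}\le PQR^{-1}|\xi|\qquad(\xi\in V).
\]
Combining this with \eqref{sbound} and \eqref{u}--\eqref{error}, we obtain
\[
\|g_\xi^*\|_{L^1(G_j)}\le PQ|\xi|,\qquad
\|g_\xi^*\|_{L^1(L^j)}\le PQR^{-j-1}|\xi|\qquad(\xi\in V).
\]
Now use \eqref{mean} with margin $r/\sigma$, and the mean value inequality on
balls of radius $\rho/\sigma$. For $\xi\in V$ this gives
\[
|w^{4n}g_\xi^*|\le PQ|\xi|\ \text{ on }G_{j+1},\qquad
|w^{4n}g_\xi^*|\le PQR^{-j-1}|\xi|\ \text{ on }L^{j+1}.
\]

Take an orthonormal basis $\xi^1,\dots,\xi^J$ of $\C^J$ whose first
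$J-\kappa$ vectors lie in $V$. Set
\[
h'_k=\frac{w^{4n}g^*_{\xi^k}}{P_1Q}\quad(k\le J-\kappa),\qquad
h'_k=\frac{g_{\xi^k}}{P_1QR}\quad(k>J-\kappa).
\]
If $P_1$ is a sufficiently large power of the kind allowed by our convention,
then $h'$ is $(j+1)$-admissible. By the end of Step 3,
\[
\Delta(h')=(P_1Q)^{-J}R^{-\kappa}|w(x)|^{4n(J-\kappa)}\Delta(h).
\]
Since $|w(x)|\ge\delta^\beta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{peak}]
The monomials of degree $\sigma$ in $\zeta-\zeta(x)$ form a $0$-admissible
tuple with $\Delta=1$. After $\sigma$ applications of Lemma \ref{step}, and
in view of \eqref{small}, we have a $\sigma$-admissible $h$ with
\[
\Delta(h)^{1/J}\ge(PQR^{\kappa/J})^{-\sigma}\ge(2PQ)^{-\sigma}.
\]
By Hadamard's inequality, some entry $\partial^\alpha h_k(x)/\alpha!$ of the
matrix, $|\alpha|=\sigma$, has modulus at least $J^{-1/2}\Delta(h)^{1/J}$.
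Put
\[
\psi=\sigma^{-1}\log\big|w^{2\sigma}\partial^\alpha h_k/\alpha!\big| .
\]
Then $e^{\psi(x)}\ge(PQ)^{-1}$. Cauchy's inequalities on the balls
$B(y,r|w(y)|^2/4)$ and $B(y,\rho)$ show, respectively, that
\[
e^\psi\le P\ \text{ on }M_{5r/2},\qquad e^\psi\le PR^{-1}\ \text{ on }L_2 .
\]
Lemma \ref{tools}(b) provides $g_1\in\Oc(M_{5r/2})$ with
\[
|g_1(x)|\ge(PQ)^{-1},\qquad\|g_1\|_{L^2(M_{5r/2})}\le P,\qquad
\|g_1\|_{L^2(L_2)}\le PR^{-1}.
\]
By \eqref{mean} and the mean value inequality, $|w^{4n}g_1|$ is at most $P$
on $M_{2r}$ and at most $PR^{-1}$ on $L$. So $g=w^{4n+e}g_1/P$ extends to
$U_{2r}$ and has the required properties. This also completes the proof of
Theorem \ref{lower}.
\end{proof}

\section{Applications to the semiglobal problem}

Call $(N,N_0)$ a \emph{semiglobal pair} at $a$ if, for all small $t$ and all
$q>0$, every $\db$-closed $(0,q)$-form $f$ with $\|f\|_{N,U_t}<\infty$ equals
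$\db u$ on $U_{t/2}^*$, with $\|u\|_{N_0,U_{t/2}}\le C_t\|f\|_{N,U_t}$. By
Theorem \ref{upper} with $K=\{a\}$, this holds when $N\ge\theta_aN_0+c$.

\begin{proposition}\label{semi}
Let $\tau\ge1$ and $c_2\ge0$. If $(\tau N_0+c_2,N_0)$ is a semiglobal pair at
$a$ for every $N_0\ge0$, then $\theta_a\le\tau^n$. In particular, the
semiglobal problem at $a$ is solvable with bounded loss $N-N_0$ if and only
if $\theta_a=1$.
\end{proposition}

\begin{proof}
We use the Koszul complex. Put $N_0=2k$ and $N_q=\tau N_{q-1}+c_2$. For
$x\notin A$ near $a$, take $(\zeta,w)$, $\delta$, $\chi$ and the convention
on $P$ as in Section 5, with $\chi$ a rescaling of a fixed cutoff function.
Let $\iota$ be contraction on $\Lambda^\bullet\C^m$ with
$H=((z_i-x_i)^n)_{i\le m}$. Define $\Lambda^q\C^m$-valued $(0,q)$-forms by
\[
\gamma_0=\chi,\qquad\gamma_q=|H|^{-2}\,\overline H\wedge\db\gamma_{q-1}.
\]
Then $\iota\gamma_q=\db\gamma_{q-1}$ and
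$\|\gamma_q\|_{N_n}\le P\delta^{-N_n/2}$.

Starting from $u_{n+1}=0$, solve $\db u_q=\gamma_q-\iota u_{q+1}$ for
$q=n,\dots,1$, halving the radius each time. The right sides are closed, and
we obtain $\|u_q\|_{N_{q-1}}\le P\delta^{-N_n/2}$. The function
$g=\chi-\iota u_1$ is holomorphic off $A$. Also $g(x)=1$, since $(g-1)/|H|$
is square integrable near $x$. The mean value inequality gives
$|w^{2n}g|\le P\delta^{-N_n/2}d^k$ on a neighborhood of $a$ independent of
$x$. Applying \eqref{div} to $w^{2n+e}g$, we get
$|\I_k|(x)\ge\delta^{N_n/2}/P$. So $k\theta_a\le N_n/2+O(1)=k\tau^n+O(1)$.
Let $k\to\infty$.
\end{proof}

For a finite set $Z\subset\mathbb P^{n-1}$, the Seshadri constant is
\[
\varepsilon(Z)=\inf_\Gamma\frac{\deg\Gamma}
{\sum_{y\in Z}\operatorname{mult}_y\Gamma},
\]
where $\Gamma$ runs over the irreducible curves meeting $Z$. Its relation to
the generation of powers of the ideal of $Z$ is well known; see \cite{CEL}
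and \cite[Chapter 5]{L}.

\begin{proposition}
Let $X=\C^n$, and let $A$ be the cone over a finite set
$Z\subset\mathbb P^{n-1}$ with at least two points. Then
$\theta_0=1/\varepsilon(Z)$, and every semiglobal pair at $0$ with
$N,N_0\ge0$ satisfies $N\ge\theta_0(N_0-2n)-2$.
\end{proposition}

\begin{proof}
If $l/k>1/\varepsilon(Z)$, then $\Oc(l)$ twisted by $-k$ times the
exceptional divisor is ample on the blow-up of $Z$. After replacing $(l,k)$
by a multiple, it is globally generated. Its sections give a tuple $g$ of
forms of degree $l$ with $|g|$ comparable to $|z|^{l-k}d^k$. This lies
between $d^l$ and $d^k$ near $0$. Hence $\theta_0\le1/\varepsilon(Z)$.

Now let $(N,N_0)$ be a semiglobal pair. We may assume that
$j=\lfloor N_0/2\rfloor-n+1$ is positive. Put $l=\max(\lceil N/2\rceil,j)$.
Let $\Gamma$ be an irreducible curve through some $y\in Z$. Take linear forms
$\ell_0$, with $\ell_0(y)\ne0$, and $\ell$, generic with $\ell(y)=0$. Put
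$H=\ell^j\ell_0^{l-j}$. Let $\chi$ be a smooth function on
$\mathbb P^{n-1}$, equal to $1$ near $y$ and to $0$ near $Z\setminus\{y\}$.

The form $f=H\db\chi$ is $O(|z|^{l-1})$ and is supported where $d$ is
comparable to $|z|$. So $\|f\|_{N,U_t}<\infty$, and $f=\db u$ with
$\|u\|_{N_0,U_{t/2}}<\infty$. The function $\chi H-u$ is holomorphic off $A$
and square integrable, so it extends across $A$. Let $G$ be its homogeneous
part of degree $l$.

Near a nonzero point of $A$, a holomorphic function that is square integrable
against $d^{-N_0}$ vanishes along $A$ to order greater than $j$. Hence $G-H$
vanishes to order greater than $j$ at $y$, and so does $G$ at the other
points of $Z$. By the choice of $\ell$, the form $G$ is not identically zero
on $\Gamma$. B\'ezout's theorem gives
$l\deg\Gamma\ge j\sum_{y'\in Z}\operatorname{mult}_{y'}\Gamma$. Therefore
$l\ge j/\varepsilon(Z)\ge2j$. It follows that $l=\lceil N/2\rceil$ and
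$N\ge(N_0-2n)/\varepsilon(Z)-2$. Comparing with Theorem \ref{upper} as
$N_0\to\infty$, we get $\theta_0\ge1/\varepsilon(Z)$.
\end{proof}

For $r\ge10$ very general points of $\mathbb P^2$ one has
$\varepsilon(Z)=1/\sqrt r$. This is Nagata's conjecture, proved by him when
$r$ is a square and in general in the preprint \cite{O}; see also \cite{T}.
For the corresponding lines in $\C^3$, the best $N$ is thus
$\sqrt r\,N_0+O(1)$, in both the global and the semiglobal problem. Only this
example depends on \cite{O}.

\section{Generalizations}

Section 4 uses only that $\Omega\setminus\{w=0\}$ is Stein. By the
Docquier--Grauert theorem, Theorem \ref{upper} therefore holds for all open
sets $\Omega\subset U$ that are locally Stein at their boundary points
outside $A$. It also holds for forms with values in a holomorphic vector
bundle on $X$, since such a bundle has a Nakano semipositive metric near
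$\overline X_1$. When $p=n$ one can take $c_0=0$, so every $N>\theta N_0$
works.

We have not determined the best additive constant, nor the best slope for an
individual degree $q\ge2$. For a general pair $(X,A)$, Theorem \ref{upper}
and Proposition \ref{semi} place the best semiglobal slope between
$\theta_a^{1/n}$ and $\theta_a$. Its exact value is left open.

\end{document}
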